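\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\okappa}{\overline{\kappa}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Dense orbits without classification]
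{Dense orbits on semiabelian varieties and affine surfaces: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jia, Shibata, Xie and Zhang proved the Adelic Zariski Dense Orbit Conjecture for dominant endomorphisms of semiabelian varieties, and for finite endomorphisms of smooth affine surfaces with non-negative log Kodaira dimension or infinite \'etale fundamental group. On these surfaces, apart from $\A^1\times\G_m$, they also proved the Kawaguchi--Silverman Conjecture in degree at least two. We give short proofs of these theorems. On a semiabelian variety, a point has dense orbit once the $p$-adic logarithms of its Galois conjugates affinely span the Lie algebra. On a surface, we discard the maps with an invariant function first, after which no classification is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\kk$ is an algebraically closed field of characteristic zero, and varieties are irreducible and quasi-projective.

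We are concerned with three conjectures about a dominant endomorphism $f$ of a variety $X$. Write $O_f(x)=\{f^n(x)\mid n\geq0\}$, and let $\kk(X)^f$ be the field of $f^*$-invariant rational functions.

\begin{conjecture}[Zariski Dense Orbit Conjecture, ZDO]
If $\kk(X)^f=\kk$, then $O_f(x)$ is Zariski dense for some $x\in X(\kk)$.
\end{conjecture}

\begin{setup}[The adelic topology]\label{adelic}
When $\kk$ has finite transcendence degree over $\Q$, Xie \cite[Section~3]{Xie19} defines a topology on $X(\kk)$, of which we use only the following properties.
\begin{enumerate}[leftmargin=2em]
\item It refines the Zariski topology. Morphisms are continuous and flat morphisms are open.
\item Finitely many nonempty open subsets of a variety always meet.
\item Let $X$ be defined over a finitely generated field $K$ with $\overline K=\kk$. Let $\tau\colon K\hookrightarrow\C_p$ be an embedding and $U\subseteq X(\C_p)$ a nonempty $p$-adic open set. Then the set $X_K(\tau,U)$ of points $x$ such that $\iota(x)\in U$ for some extension $\iota\colon\kk\hookrightarrow\C_p$ of $\tau$ is open and nonempty.
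\end{enumerate}
A property holds at an \emph{adelic general} point if it holds on a nonempty adelic open set. By (2), finitely many such properties can be imposed together.
\end{setup}

\begin{conjecture}[Adelic Zariski Dense Orbit Conjecture, AZO]
Let $\kk$ have finite transcendence degree over $\Q$. If $\kk(X)^f=\kk$, then an adelic general point has Zariski dense orbit.
\end{conjecture}

\begin{conjecture}[Kawaguchi--Silverman Conjecture, KSC; \cite{KS16}]
Let $\kk=\overline\Q$. If $O_f(x)$ is Zariski dense, then the arithmetic degree $\alpha_f(x)$ exists and equals the first dynamical degree $d_1(f)$ (cf.~\ref{heights}).
\end{conjecture}

These hypotheses on $\kk$ are in force whenever AZO or KSC is discussed. We give new proofs of the following three results, which are Theorems 1.7, 1.10 and 1.11 of Jia, Shibata, Xie and Zhang \cite{JSXZ}.

\begin{theorem}\label{A}
AZO and ZDO hold for every dominant endomorphism of a semiabelian variety.
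\end{theorem}

In the next two theorems, $X$ is a smooth affine surface, $\okappa(X)$ is its log Kodaira dimension, and $f\colon X\to X$ is finite and surjective.

\begin{theorem}\label{B}
Assume $\okappa(X)\geq0$.
\begin{enumerate}[leftmargin=2em]
\item The pair $(X,f)$ satisfies AZO and ZDO.
\item It satisfies KSC if $\deg f\geq2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{C}
Assume that $\pi_1^{\et}(X)$ is infinite.
\begin{enumerate}[leftmargin=2em]
\item The pair $(X,f)$ satisfies AZO and ZDO.
\item It satisfies KSC if $\deg f\geq2$ and $X\not\cong\A^1\times\G_m$.
\item If $\okappa(X)=-\infty$, then $f$ descends along an $\A^1$-fibration, and KSC holds when $\deg f=1$.
\end{enumerate}
\end{theorem}

In each case ZDO follows from AZO. Indeed, the data and the hypotheses descend to an algebraically closed subfield of finite transcendence degree (for $\pi_1^{\et}$, see \cite[XIII, 4.6]{SGA1}), and a dense orbit stays dense after field extension.

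\begin{remark}
On Theorem~\ref{A}:
\begin{enumerate}[leftmargin=2em]
\item The ZDO part is due to Ghioca and Satriano \cite{GS19}, who use the Mordell--Lang theorem. AZO was proved for abelian varieties in \cite{Xie19} and in general in \cite{JSXZ}. The latter proof uses $p$-adic interpolation of orbits, together with theorems of Abramovich and Iitaka on varieties of log general type. It treats isogenies first and then reduces the general case to them.
\item Our proof needs none of these theorems and has no cases. The idea of prescribing the $p$-adic position of several conjugates is Xie's; in \cite{JSXZ} they are placed near the $2$-torsion points. We ask instead for affinely independent logarithms. The statement of Lemma~\ref{coset} is known (cf.~\cite{PR04}, \cite[Section~5]{JSXZ}), and the use of jets in its proof follows Pillay and Ziegler \cite{PZ03}.
\end{enumerate}
\end{remark}

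\begin{remark}
On Theorems~\ref{B} and~\ref{C}:
\begin{enumerate}[leftmargin=2em]
\item The proofs in \cite{JSXZ} pass through a classification that goes back to Gurjar and Zhang \cite{GZ08}. They use the log minimal model program and abundance, Kawamata's theorem on quasi-Albanese maps, subadditivity of $\okappa$, Suzuki's formula and the solution of Fenchel's conjecture. They also quote AZO and KSC for projective surfaces, AZO for birational and skew-linear maps, and KSC for semiabelian varieties. None of these is used here.
\item We keep from \cite{GZ08,JSXZ} the use of the Euler number to obtain an Albanese map, and the backward invariance of bad fibres. See \cite{Abb23} for a related use of the Albanese map. The results we quote beyond textbook material are stated in \ref{adelic}, \ref{quoted} and \ref{heights}.
\item The classification \cite[Theorem~1.9]{JSXZ} is bypassed, not reproved. We do not treat the separate results \cite[Theorems~1.13 and~1.14]{JSXZ} on triangular maps and on projective varieties.
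\end{enumerate}
\end{remark}

\section{Preliminaries on orbits}

\begin{setup}[Terminology]\label{curves}
A morphism between varieties with given endomorphisms is \emph{equivariant} if it intertwines them. A dominant endomorphism of a semiabelian variety is an isogeny followed by a translation.

A \emph{semiabelian curve} is $\G_m$ or an elliptic curve. Nonconstant morphisms between such curves are finite and \'etale. A smooth curve with a dominant endomorphism of infinite order is $\A^1$, $\PP^1$ or semiabelian. If it also dominates a semiabelian curve, it is therefore semiabelian.
\end{setup}

\begin{setup}[Quoted results]\label{quoted}\leavevmode
\begin{enumerate}[leftmargin=2em]
\item (Rosenlicht \cite{Ros56}.) An algebraic group acting on a variety without nonconstant invariant rational functions has a dense orbit.
\item (Cassels \cite{Cas76}.) A finitely generated field of characteristic zero embeds in some $\Q_p$ so that finitely many prescribed nonzero elements become units.
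\item (Cantat \cite[Theorem~B]{Can10}; see \cite[Corollary~1.3]{BMT22}.) If $f$ is a finite endomorphism of a smooth variety $X$ and $\kk(X)^f=\kk$, then only finitely many closed sets $Z$ of pure codimension one satisfy $f^{-1}(Z)=Z$.
\item (Fujita, Miyanishi and Sugie; see \cite[Chapter~3]{Miy01}.) A smooth affine surface with $\okappa=-\infty$ has an $\A^1$-fibration, that is, a surjection onto a smooth curve with general fibre $\A^1$.
\item (Kambayashi and Miyanishi \cite[Theorem~1]{KM78}.) An $\A^1$-fibration of a smooth affine surface whose fibres are all integral is a Zariski locally trivial $\A^1$-bundle.
\end{enumerate}
\end{setup}

\begin{lemma}\label{basic}
Let $f$ be a finite endomorphism of a variety $X$.
\begin{enumerate}[leftmargin=2em]
\item The condition $\kk(X)^f=\kk$ passes to iterates, to targets of equivariant dominant morphisms, and to equivariant finite covers.
\item If $f$ has a dense orbit, then $\kk(X)^f=\kk$.
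\item For each $x$ there are $m\geq0$ and $r\geq1$ such that the closure $Y$ of $O_{f^r}(f^m(x))$ is irreducible and $f^r(Y)=Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $u$ is $f^r$-invariant, the symmetric functions of $u,u\circ f,\dots,u\circ f^{r-1}$ are $f$-invariant. Invariant functions on a target pull back to $X$. The minimal polynomial over $\kk(X)$ of an invariant function on a cover has invariant coefficients.

(2) An invariant function regular at $f(z)$ is regular at $z$, with the same value. So it is regular and constant along any dense orbit.

(3) Take $Y$ minimal among these closures. Then $f^r(Y)=Y$, so $f^r$ permutes the components of $Y$. Some iterate preserves a component through $f^m(x)$, and by minimality this component is $Y$.
\end{proof}

The next lemma is an elementary instance of the $p$-adic method of \cite{BGT15,Xie19}. It is needed only when $\deg f=1$.

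\begin{lemma}\label{nonper}
For an automorphism $f$ of infinite order of a smooth surface $X$, an adelic general point is not periodic.
\end{lemma}

\begin{proof}
Spread out $X$, $f^{\pm1}$ and one point over a finitely generated ring whose fraction field $K$ has $\overline K=\kk$. By \ref{quoted}(2) we obtain $\tau\colon K\hookrightarrow\Q_p$ and a smooth model over $\Z_p$ with a section. Its completed local ring at the closed point of the section is $\Z_p[[t]]$, where $t=(t_1,t_2)$.

The model has finitely many points with values in the finite ring $\Z_p[[t]]/(p,t)^3$, so some $f^N$ fixes them all. Thus $f^N(t)\equiv t\bmod (p,t)^3$. Put $t=pu$. On the polydisc $U=\{|u|\leq1\}\subseteq X(\C_p)$, every iterate $F$ of $f^N$ has the form $u+p^2Q(u)$, with $Q$ a convergent series over $\Z_p$. Both $F$ and $Q$ are $1$-Lipschitz. Writing $\delta=F(u)-u$, we get $|F^i(u)-u|\leq|\delta|$ for all $i$, and hence
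\[
|F^\ell(u)-u-\ell\delta|\leq|p|^2|\delta|.
\]
For $\ell$ prime, $F^\ell(u)=u$ therefore forces $F(u)=u$. So all periodic points in $U$ are fixed by $f^N$. It remains to remove the fixed locus of $f^N$, a proper closed subset, from $X_K(\tau,U)$.
\end{proof}

\section{Heights and dynamical degrees}

\begin{setup}[Arithmetic and dynamical degrees]\label{heights}
On each variety over $\overline\Q$, fix an ample Weil height $h\geq1$ coming from a projective compactification. We write $\ll$ for an inequality up to a constant factor. Every morphism $\psi$ satisfies $h\circ\psi\ll h$. If $\psi$ is a finite morphism of affine varieties, integral dependence also gives $h\ll h\circ\psi$. By definition,
\[
\alpha_f(x)=\lim_{n\to\infty} h(f^n(x))^{1/n},\qquad
d_1(f)=\lim_{n\to\infty}\bigl((f^n)^*L\cdot L^{\dim X-1}\bigr)^{1/n},
\]
where $L$ is ample on a normal projective model. For smooth $X$ we use two general facts.
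\begin{enumerate}[leftmargin=2em]
\item We have $\limsup h(f^n(x))^{1/n}\leq d_1(f)$ for all $x$ \cite[Theorem~1.4]{Mat20}.
\item Equivariant generically finite dominant maps preserve $d_1$. If a surface map $f$ descends to a map of degree $e$ on a curve, and has degree $d$ between the irreducible general fibres, then $d_1(f)=\max(d,e)$ \cite{DN11}.
\end{enumerate}
\end{setup}

The following estimate replaces the results of \cite{Sil14,MS20} on monomial maps and semiabelian varieties.

\begin{lemma}\label{torus}
Let $g(z)=c\,z^M$ be an endomorphism of $\G_m^2$ over $\overline\Q$, with $M$ an integer matrix. If the orbit $z_n=g^n(z_0)$ is dense, then $h(z_n)\gg d_1(g)^n$.
\end{lemma}

\begin{proof}
Put $w_n=z_{n+1}/z_n$, so that $w_{n+1}=w_n^M$. Let $\Xi\subseteq\overline\Q^\times$ be the group generated by the coordinates of $w_0$. By the $S$-unit theorem, the Weil height on $\Xi/\Xi_{\rm tors}\cong\Z^s$ is comparable to a norm. Modulo torsion, $w_0$ is a $2\times s$ integer matrix $W$, and $w_n$ is $M^nW$.

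The block matrix $(W\mid MW)$ has rank two. Otherwise, by Cayley--Hamilton, a nontrivial character would send every $w_n$ into the finite group $\Xi_{\rm tors}$, and so would take finitely many values on the dense orbit. Hence
\[
\|M^n\|\ll\|M^nW\|+\|M^{n+1}W\|\ll h(w_n)+h(w_{n+1})\ll h(z_n),
\]
the last step because $w_n$ and $w_{n+1}$ are images of $z_n$ under fixed morphisms. Finally, $g^n$ has algebraic degree $\ll\|M^n\|$ on $\PP^2$. So $d_1(g)$ is at most the spectral radius of $M$, and $d_1(g)^n\ll\|M^n\|$.
\end{proof}

\section{Endomorphisms fibred over a semiabelian curve}

In this section $f$ is a finite endomorphism of a smooth affine surface $X$. A \emph{fibration} is a surjection $\pi\colon X\to B$ onto a smooth curve with irreducible general fibre. We assume that $\pi\circ f=g\circ\pi$, where $B$ is semiabelian and $g$ has infinite order. Put $e=\deg g$ and $d=(\deg f)/e$.

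Every backward orbit of $g$ is infinite, since either $g$ is \'etale of degree at least two or some iterate of $g$ is a non-torsion translation. Thus:
\begin{equation}\label{back}
\text{every dense open } B_0\subseteq B \text{ satisfies } \textstyle\bigcup_n g^n(B_0)=B.\tag{$*$}
\end{equation}

\begin{lemma}[cf.~{\cite[Section~4]{JSXZ}}]\label{fibres}
For every $b\in B$, the map $X_b\to X_{g(b)}$ is finite and flat of degree $d$, and $X_b$ is integral.
\end{lemma}

\begin{proof}
The surface $X\times_{B,g}B$ is \'etale over $X$, hence smooth. It is irreducible, being flat over $B$ with irreducible general fibre. So the finite morphism $(f,\pi)\colon X\to X\times_{B,g}B$ is flat of degree $d$, which proves the first claim. By \eqref{back}, $b=g^n(b')$ with $X_{b'}$ integral, and then $\OO(X_b)$ embeds in the domain $\OO(X_{b'})$.
\end{proof}

\begin{proposition}\label{types}
The pair $(X,f)$ is of one of the following types.
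\begin{enumerate}[label={\rm(\Roman*)},leftmargin=2.8em]
\item Either $d=1$, or $B$ is elliptic and $d=e$.
\item The map $f$ lifts to a finite \'etale cover $X'$ of $X$ which has an equivariant dominant morphism to $\G_m^2$.
\item We have $B=\G_m$, $X\cong B\times\A^1$ and $d\geq2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume $d\geq2$. For a general fibre $F$, Riemann--Hurwitz gives $\chi(F)\leq d\chi(F)$, where $\chi$ is the Euler number. So $\chi(F)\geq0$, and the affine curve $F$ is $\A^1$ or $\G_m$.

\smallskip
\emph{Suppose $F\cong\A^1$.} By Lemma~\ref{fibres} and \ref{quoted}(5), $\pi$ is an $\A^1$-bundle. Over $\G_m$ it is trivial, since $\operatorname{Pic}\G_m$ and $H^1(\G_m,\OO)$ vanish. This is type (III).

Let $B$ be elliptic (cf.~\cite[Lemma~3.4B]{GZ08}). Let $\EE_j\subseteq\pi_*\OO_X$ consist of the functions of degree at most $j$ on the fibres, and put $L=\EE_1/\EE_0$. Then $\EE_j/\EE_{j-1}\cong L^j$. As $f$ has degree $d$ on every fibre, its leading coefficient is an isomorphism $g^*L\cong L^d$. Thus $(d-e)\deg L=0$. If $\deg L=0$, then $h^0(\EE_j)\leq j+1$, whereas two algebraically independent regular functions on $X$ force quadratic growth. So $d=e$, which is type (I).

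\smallskip
\emph{Suppose $F\cong\G_m$.} We first make the two punctures of the generic fibre rational over $\kk(B)$. If they are not, they form a single place whose residue field is quadratic over $\kk(B)$. Let $B'$ be the normalisation of $B$ in that field. Being finite, $f$ preserves this place, so $g$ lifts to $B'$. By \ref{curves}, $B'$ is semiabelian and \'etale over $B$. We may therefore replace $X$ by its \'etale cover $X\times_BB'$, to which $f$ lifts.

The generic fibre now has coordinate ring $\kk(B)[y^{\pm1}]$, and $f^*y=cy^{\pm d}$ with $c\in\kk(B)^\times$. Since all fibres are integral, $\dv y=\pi^*\Delta$ for a divisor $\Delta$ on $B$. This gives a morphism to a $\G_m$-torsor,
\[
\mu\colon X\longrightarrow P=\operatorname{Spec}_B\bigoplus_{j\in\Z}\OO_B(j\Delta)\,y^j,
\]
which is an isomorphism over a dense open subset of $B$. Since $g^*\Delta=\dv c\pm d\Delta$, the map $f$ induces an endomorphism of $P$ sending each $P_b$ onto $P_{g(b)}$. By \eqref{back}, $\mu$ maps every irreducible curve $X_b$ onto $P_b$. So $\mu$ is birational, surjective and quasi-finite, and it is an isomorphism by Zariski's main theorem.

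In particular $H^1(B,\OO_B)$ is a direct summand of $H^1(X,\OO_X)=0$. Hence $B=\G_m$, the divisor $\Delta$ is principal, and $X\cong\G_m^2$. This is type (II).
\end{proof}

\section{Galois conjugates and logarithms: Proof of Theorem~\ref{A}}

Let $G$ be a semiabelian variety, written additively, with maximal torus $T$ and abelian quotient $A$. Let $f=\varphi+a$, where $\varphi$ is an isogeny and $a\in G(\kk)$.

\begin{lemma}\label{coset}
Let $Y\subseteq G$ be a closed subvariety with $f(Y)=Y$ and $\kk(Y)^f=\kk$. Then $Y$ is a translate of a connected algebraic subgroup.
\end{lemma}

\begin{proof}
The isogeny $\varphi$ maps the stabiliser of $Y$ into itself. Dividing by this stabiliser, we may assume it is trivial, and must show that $Y$ is a point.

Put $R_j=\OO_{G,0}/\mathfrak m^j$. For a smooth point $y$ of $Y$, let $J_j(y)\subseteq R_j$ be the ideal of $Y-y$. This defines a morphism $J_j$ from $Y_{\rm reg}$ to a Grassmannian. If $J_j(y)=J_j(y')$ for all $j$, then $Y-y=Y-y'$, so $y=y'$. The closed sets $\{J_j(y)=J_j(y')\}\subseteq Y_{\rm reg}^2$ decrease with $j$. Hence $J=J_j$ is injective for some $j$, and so birational onto its image.

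Since $\varphi$ is \'etale and maps $Y-y$ onto $Y-f(y)$, we have $J\circ f=\lambda\circ J$ generically, where $\lambda=(\varphi^*)^{-1}\in\operatorname{GL}(R_j)$. By \ref{quoted}(1), the Zariski closure of $\langle\lambda\rangle$ has a dense orbit on $\overline{J(Y)}$. So $Y$ is unirational and maps to a point of $A$. Thus $Y$ lies in a translate of $T$, whose coordinates give units $u_1,\dots,u_s$ on $Y$.

Consider the divisors of the functions $u_i\circ f^n$ on the normalisation of the projective variety $\overline{J(Y)}$. These functions are units on $Y$, so the supports lie in a fixed finite set of prime divisors. The divisors are the pullbacks of $\dv u_i$ by the automorphisms $\lambda^n$, so their coefficients are bounded. Hence some $\lambda^n$ with $n\geq1$ fixes every $\dv u_i$, and each $(u_i\circ f^n)/u_i$ is constant.

Thus $f^n$ acts on $Y$ as a translation. This translation stabilises $Y$, so it is trivial. Lemma~\ref{basic}(1) now gives $\kk(Y)=\kk$.
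\end{proof}

\begin{lemma}\label{rational}
There is a finitely generated field over which $G$ and all its connected algebraic subgroups are defined.
\end{lemma}

\begin{proof}
We need this only when $\kk$ has finite transcendence degree, and the general case follows by descending each subgroup to such a field. Take a finitely generated field $K$ over which $G$ and all endomorphisms of $A$ are defined and $T$ is split. Then all subtori of $T$ are defined over $K$. So are all abelian subvarieties of $A$, as they are images of endomorphisms.

Let $H\subseteq G$ be a connected algebraic subgroup and $\sigma\in\operatorname{Aut}(\kk/K)$. Then $H$ and $\sigma H$ have the same image in $A$ and the same maximal torus $T_H$. The image of $\sigma H$ in $G/H$ thus lies in the torus $(H+T)/H$ and is a quotient of the abelian variety $\sigma H/T_H$. So it is trivial, and $\sigma H=H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
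Assume $\kk(G)^f=\kk$, and put $n=\dim G$. Enlarge the field $K$ of Lemma~\ref{rational} so that $f$ is defined over it and $\overline K=\kk$. Fix $\tau\colon K\hookrightarrow\C_p$.

The logarithm identifies a small open subgroup $U\subseteq G(\C_p)$ with an open subgroup of $\Lie G_{\C_p}$. If $z\in U$ lies in an algebraic subgroup $N$, connected or not, then $\log z\in\Lie N$. Indeed, this holds near $0$, hence for $p^jz$ with $j$ large.

Choose nonempty open sets $U_0,\dots,U_n\subseteq U$ such that, whenever $z_i\in U_i$, the vectors $\log(z_i-z_0)$, $1\leq i\leq n$, form a basis of $\Lie G_{\C_p}$. We claim that every point $x$ of the nonempty adelic open set
\[
\bigcap_{i=0}^nG_K(\tau,U_i)
\]
has dense orbit.

Take $m$, $r$ and $Y$ as in Lemma~\ref{basic}(3). By Lemmas~\ref{basic}(2) and~\ref{coset}, applied to $f^r$, the variety $Y$ is a translate of a connected algebraic subgroup $H$. Hence $x$ lies in
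\[
W=\{z\in G\mid f^{m+r}(z)-f^m(z)\in H\},
\]
which is a coset of $N=(\varphi^{m+r}-\varphi^m)^{-1}(H)$. Both $W$ and $N$ are defined over $K$. So $W(\C_p)$ contains $\iota(x)$ for \emph{every} extension $\iota$ of $\tau$, and in particular it contains points $z_i\in U_i$. Then $\Lie N_{\C_p}$ contains the basis $\log(z_i-z_0)$, which gives $W=N=G$.

As $f^m$ is surjective, $f^r(z)-z\in H$ for all $z\in G$. So all rational functions on $G/H$ pull back to $f^r$-invariant functions. By Lemma~\ref{basic}(1), $H=G$, and therefore $Y=G$.
\end{proof}

\section{Affine surfaces: Proofs of Theorems~\ref{B} and~\ref{C}}

Let $f$ be a finite endomorphism of a smooth affine surface $X$. The next two propositions reduce both theorems to the types of Proposition~\ref{types}.

\begin{proposition}\label{kappa}
Suppose that $\kk\subseteq\C$, $\okappa(X)\geq0$, $\deg f\geq2$ and $\kk(X)^f=\kk$. Then $X$ has an equivariant fibration over a semiabelian curve, or an equivariant dominant morphism to $\G_m^2$.
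\end{proposition}

\begin{proof}
Write $X=V\setminus D$, with $V$ smooth and projective and $D=\sum D_i$ a simple normal crossing divisor. Pullback by $f$ is injective, hence bijective, on each space $P_j=H^0(V,j(K_V+D))$ of logarithmic pluricanonical forms. Take an eigenvector $\omega$ in some $P_j$ with $j\geq1$, and let $R$ be the ramification divisor of $f$. On $X$ we have $\dv\omega=f^*\dv\omega+jR$, so $\dv\omega\geq\sum_{i\leq n}(f^i)^*R$ for all $n$. Therefore $R=0$, as was shown by Iitaka.

So $f$ is finite \'etale, and $\chi(X)=\deg f\cdot\chi(X)$ gives $\chi(X)=0$. An affine surface has no cohomology above degree two, so $b_1(X)=1+b_2(X)>0$.

If $b_1(V)>0$, let $\alpha\colon X\to S$ be the restriction of the Albanese map of $V$. If $b_1(V)=0$, the exact sequence
\[
0\to H^1(X,\Q)\to\bigoplus\Q D_i\to H^2(V,\Q)
\]
yields a nonzero principal divisor supported on $D$. The lattice $\OO(X)^\times/\kk^\times$ is then nonzero, and a basis of it defines $\alpha\colon X\to S=\G_m^s$.

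In both cases $\dim S>0$, the map $\alpha$ is equivariant for an endomorphism of $S$, and $\alpha(X)$ lies in no translate of a proper algebraic subgroup. The image of that endomorphism is a coset containing $\alpha(X)$, so it is all of $S$. Lemma~\ref{coset}, applied to $\overline{\alpha(X)}$, shows that $\alpha$ is dominant.

Suppose $S$ is an abelian surface. Then $V$ has a nonzero regular $2$-form $\eta$. Each $u\in\OO(X)$ is the ratio of $u\eta^j$ and $\eta^j$, which lie in $P_j=f^*P_j$ for large $j$. So $\kk(X)=f^*\kk(X)$, contrary to $\deg f\geq2$.

Hence $S$ is $\G_m^2$ or a curve. In the latter case, let $B$ be the image of $X$ in the normalisation of $S$ in $\kk(X)$. Then $X\to B$ is an equivariant fibration. The induced map of $B$ has infinite order by Lemma~\ref{basic}(1), so $B$ is semiabelian by \ref{curves}.
\end{proof}

\begin{proposition}\label{pi}
Suppose that $\pi_1^{\et}(X)$ is infinite and $\pi\colon X\to B$ is an $\A^1$-fibration. Then $f$ descends to $B$. If moreover $\kk(X)^f=\kk$, then $B$ is semiabelian.
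\end{proposition}

\begin{proof}
Let $\nu$ be the largest multiplicity of a component of a fibre of $\pi$. The group $\pi_1^{\et}(X)$ is topologically finitely generated. So the intersection of its open subgroups of index at most $n$ is open, and every continuous endomorphism maps this intersection into itself. Taking $n$ large, we get a connected Galois \'etale cover $X'\to X$ to which $f$ lifts, with group $\Gamma$ of order greater than $\max(60,2\nu)$.

Let $B'$ be the normalisation of $B$ in $\kk(X')$, so that $B'/\Gamma=B$. The image of $\pi'\colon X'\to B'$ is $\Gamma$-stable, so $\pi'$ is surjective. Its general fibre is a connected finite \'etale cover of $\A^1$, hence is $\A^1$. An automorphism of $\A^1$ of finite order has a fixed point, while $\Gamma$ acts freely on $X'$. Thus:
\begin{equation}\label{free}
\text{if } X'_{b'}\cong\A^1, \text{ then } b' \text{ has trivial stabiliser in }\Gamma.\tag{$\dagger$}
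\end{equation}
In particular $\Gamma$ acts faithfully on $B'$. The order of a stabiliser is a ramification index of $B'\to B$, and this is at most $\nu$ because $X'\to X$ is \'etale.

A finite subgroup of $\operatorname{PGL}_2(\kk)$ of order greater than $60$ has a cyclic subgroup of index at most two, which fixes two points of $\PP^1$. As $|\Gamma|>2\nu$, the curve $B'$ is neither $\A^1$ nor $\PP^1$. So every morphism $\A^1\to B'$ is constant. The lift of $f$ therefore sends general fibres of $\pi'$ into fibres, and $f$ does the same for $\pi$. Hence both maps descend.

If $\kk(X)^f=\kk$, the map induced on $B'$ has infinite order, so $B'$ is semiabelian. By Lemma~\ref{fibres} and \ref{quoted}(5), every fibre of $\pi'$ is $\A^1$. By \eqref{free}, $B'\to B$ is \'etale. So $\chi(B)=0$, and $B$ is semiabelian.
\end{proof}

We can now conclude.

\begin{proof}[Proofs of Theorems~\ref{B} and~\ref{C}]
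The descent in Theorem~\ref{C}(3) follows from \ref{quoted}(4) and Proposition~\ref{pi}. If in addition $\deg f=1$, then \ref{heights} gives $d_1(f)=1$ and $\alpha_f(x)=1$ for all $x$.

For the remaining assertions we may assume $\kk\subseteq\C$ and, by Lemma~\ref{basic}(2), that $\kk(X)^f=\kk$. If $\deg f\geq2$, then \ref{quoted}(4) and Propositions~\ref{kappa}, \ref{pi} and~\ref{types} show that $(X,f)$ is of type (I), (II) or (III).

\smallskip
\emph{Proof of KSC for $\deg f\geq2$.} Type (III) is excluded in both theorems, since $\okappa(\G_m\times\A^1)=-\infty$. Let $x$ have dense orbit. By \ref{heights}(1), it suffices to show that $h(f^n(x))\gg d_1(f)^n$.

In type (I) we have $d_1(f)=e$. The point $\pi(x)$ has infinite orbit, so
\[
h(f^n(x))\gg h(g^n(\pi(x)))\gg e^n.
\]
The last bound is trivial for $e=1$, and follows from the canonical height on the curve for $e\geq2$. In type (II), lift $x$ to $X'$ and map it to $\G_m^2$. The resulting point has dense orbit, and Lemma~\ref{torus} and \ref{heights} give the bound.

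\smallskip
\emph{Proof of AZO.} In type (II), Lemma~\ref{basic}(1) and Theorem~\ref{A} give a nonempty adelic open set of points of $\G_m^2$ with dense orbit. Its preimage in $X'$ is open and nonempty, and consists of points with dense orbit because $\dim X'=2$. The image of this preimage in $X$ is the required open set.

In the other cases, let $Z$ be the union of the finitely many curves in \ref{quoted}(3). Then $f^{-1}(Z)=Z$, and $Z$ contains every curve $C$ with $f^{-r}(C)=C$ for some $r\geq1$. Let $x\notin Z$ be adelic general, and take $m$, $r$ and $Y$ as in Lemma~\ref{basic}(3). Then $Y\not\subseteq Z$, and we must show that $Y=X$.

If $\deg f=1$, then $Y$ is not a point, by Lemma~\ref{nonper}. It is not a curve, since $f^{-r}(Y)=Y$. So $Y=X$; this is the argument of \cite{BGT15,Xie19}.

In types (I) and (III), Theorem~\ref{A} lets us assume that $\pi(x)$ has infinite orbit. Then $Y$ dominates $B$. Suppose that $Y$ is a curve. By \ref{curves}, its normalisation is semiabelian, and being affine it is $\G_m$. Hence $B=\G_m$ and $Y\to B$ is finite.

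In type (I) this forces $d=1$. Then $f^r|_Y$ has degree $e^r=\deg f^r$. As $f^r$ is finite and flat, $f^{-r}(Y)=Y$, contradicting $Y\not\subseteq Z$.

In type (III) we let the orbit escape to infinity, as in \cite[Section~7]{JSXZ}. Write
\[
f(b,y)=\Bigl(cb^{\pm e},\ \sum_{i=0}^da_i(b)y^i\Bigr),\qquad a_i\in\kk[b^{\pm1}].
\]
By Lemma~\ref{fibres}, $a_d$ has no zero on $\G_m$, so it is a monomial. Use \ref{quoted}(2) to choose $K$ and $\tau$ so that all nonzero coefficients of $f$ are $p$-adic units. We may assume that $x\in X_K(\tau,\{|b|=1,\ |y|>1\})$. For a suitable embedding of $\kk$ in $\C_p$, the points $(b_n,y_n)=f^n(x)$ then satisfy
\[
|b_n|=1,\qquad |y_n|=|y_0|^{d^n}\longrightarrow\infty.
\]
Infinitely many of them lie on $Y$. But $y|_Y$ is integral over $\kk[b^{\pm1}]$, so it is bounded where $|b|=1$. This contradiction shows that $Y=X$.
\end{proof}

\end{document}
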